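\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\head}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\brd}{\mathfrak{b}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\dst}{\mathsf{dst}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\Rdz}{\Sigma_{\mathsf{rdz}}}
\newcommand{\sys}{\mathcal{P}}
\newcommand{\uw}{\widehat{P}}
\newcommand{\uwsys}{\widehat{\mathcal{P}}}
\newcommand{\Aut}{\mathcal{A}_P}

\title{Liveness of Parameterized Timed Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aminof, Rubin, Spegni and Zuleger proved that parameterized model checking of discrete timed networks without a controller is decidable for specifications given by B-automata, by S-automata, or by complements of BS-automata. We give a short, self-contained proof of their theorem. Like them, we treat a clock tick as a symmetric broadcast and construct a B-automaton for the infinite executions of one process. We describe the tails of these executions directly, by a linear system and two closure conditions, and we realize every such tail by one explicit schedule. The proof needs no analysis of pseudo-cycles and no continuous relaxation of vector addition systems.
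\end{abstract}

\section{Introduction}

A timed network is a collection of identical timed automata that interact by rendezvous while their clocks advance together~\cite{AJ03,ADM04}. The \emph{parameterized model-checking problem (PMCP)} asks whether a process meets a specification however many processes the network contains. For discrete time and no controller, Aminof, Rubin, Spegni and Zuleger~\cite{ARSZ15} showed that this problem is decidable for a large class of liveness specifications. Their conference paper defers the hardest step of the proof, which appears in the journal version~\cite{ARSZ25}. Our purpose is to prove the same theorem more simply.

\paragraph{System model:}
We work with the \emph{RB-systems} of~\cite{ARSZ15}. In each step either $k$ finite-state processes take part in a rendezvous, or all processes take part in a broadcast that has no distinguished sender. A discrete timed network, with any number of clocks, is an RB-system whose broadcasts are the clock ticks.

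\paragraph{Our Techniques and Results:}
We prove that the infinite executions of a process form the language of a computable B-automaton (Theorem~\ref{thm:language}). Decidability of the PMCP follows at once (Theorem~\ref{thm:main}).

The original proof unwinds the process template into a lasso, of some period $r$, and colours each edge according to how it can recur. It characterizes the colours by pseudo-cycles, which are paths that return to their first configuration up to renaming. It brings these to a normal form with $r$ broadcasts, and lets the observed process switch between copies of them. Finally, to compute the colours, it develops a continuous relaxation of vector addition systems, characterizes reachability there, and feeds the result into an iterated linear program.

We keep the unwinding and the outline of the automaton. The rest is replaced by one definition and three short lemmas, which rest on the following observations.
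\begin{enumerate}
\item Processes may be started in different components of the unwinding, because the unwanted ones can be deleted later. Hence the period plays no role, and it is enough to understand a single broadcast.
\item The moves that a path uses infinitely often plainly satisfy a linear system and two closure conditions. We call a set of moves with these properties \emph{recurrent}. Recurrence is decidable straight from its definition.
\item Conversely, a recurrent set gives a schedule in which every relevant state stays crowded for most of the time between two broadcasts. During that time the observed process always finds partners, and can take its edges in any order it likes.
\end{enumerate}
We use two outside results: the solvability of linear inequalities over the rationals, and the basic facts about BS-automata that~\cite{ARSZ15} also uses to handle specifications.

\paragraph{Related Work.}
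The reduction to RB-systems, the unwinding, and the use of a counter to bound certain edges between broadcasts are due to~\cite{ARSZ15}. The journal version~\cite{ARSZ25} also gives an \textsc{exptime} bound for LTL and B\"uchi specifications, and shows that liveness becomes undecidable when a controller is added. It is undecidable for broadcasts with a distinguished sender as well~\cite{EFM99}. For rendezvous without broadcast, the use of saturation and linear programming goes back to German and Sistla~\cite{GS92}.

The combination of a linear system with a forward and a backward closure is not new. It is how Fraca and Haddad~\cite{FH15} characterize reachability in continuous Petri nets, and~\cite{ARSZ25} has a characterization of the same kind. Realizing a solution by first filling the states, then repeating a fixed sequence many times, and then draining the states is a classical Petri net argument; see~\cite{Kos82,FH15} and the Scaling Lemma of~\cite{BER23}. We use these ideas but none of these results. Our contribution is to apply them once, to a whole tail and with integer counts, so that one schedule both realizes the solution and carries the observed process.

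\section{Definitions and Preliminaries}

\head{Labeled Transition Systems}
A \emph{labeled transition system (LTS)} $\tup{S,I,R,\Sigma}$ has states $S$, initial states $I\subseteq S$ and edges $R\subseteq S\times\Sigma\times S$. We write $\src(e)$ and $\dst(e)$ for the source and target of an edge $e$, and extend this notation to sets of edges. A \emph{path} is a finite or infinite sequence of consecutive edges; a path of length zero is a single state. A \emph{run} is a path that starts in $I$.

\head{Automata}
A \emph{BS-automaton (BSW)} is a nondeterministic finite automaton on infinite words whose transitions also operate on counters, by $c:=0$, $c:=c+1$ or $c:=d$. Its acceptance condition is a positive Boolean combination of three kinds of conditions: a given state recurs infinitely often; the values of a given counter are bounded (a B-condition); the values of a given counter tend to infinity (an S-condition). A \emph{B-automaton (BW)} has no S-conditions, and an \emph{S-automaton (SW)} has no B-conditions. We need the following facts~\cite{Boj10,BC17}.
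\begin{itemize}
\item BSWs are effectively closed under intersection, and their emptiness problem is decidable.
\item From a BW one can compute an SW for the complement of its language, and vice versa.
\end{itemize}

\head{RB-Systems}
Fix $k\ge1$. Given a finite set of \emph{actions}, let $\Rdz$ consist of the letters $a_1,\dots,a_k$ for each action $a$. A \emph{template} is a finite LTS $P=\tup{S,I,R,\Rdz\cup\{\brd\}}$ in which an edge labeled $\brd$ leaves every state. Edges labeled $\brd$ are \emph{broadcast edges}, and the others are \emph{rendezvous edges}. A \emph{rule} is a tuple $(e_1,\dots,e_k)$ of edges labeled $a_1,\dots,a_k$ for one action $a$. Its sources and targets are those of its edges.

A \emph{configuration} of the \emph{RB-system} $\sys^n$ assigns a state to each of the processes $1,\dots,n$. It is initial if all these states are in $I$. There are two kinds of steps. In a \emph{rendezvous}, $k$ distinct processes \emph{perform} a rule by taking one of its edges each, while the others stay where they are. In a \emph{broadcast}, every process takes a broadcast edge.

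\head{Executions and the PMCP}
The \emph{trace} of a process on a path of $\sys^n$ is the sequence of edges that it takes. A \emph{trace of $P$} is the trace of process~$1$ on some path of some $\sys^n$. This path may start in any configuration. If it can be chosen to be a run, the trace is an \emph{execution of $P$}. The PMCP for a class of specifications asks, given $P$ and a specification $\varphi\subseteq R^\omega$ from the class, whether all infinite executions of $P$ belong to $\varphi$.

\head{Discrete Timed Networks}
A \emph{timed template} is a finite LTS over $\Rdz$, with states $Q$ say, together with a finite set $C$ of clocks. Each letter has a set of clocks to reset and a guard, which is a Boolean combination of comparisons between clocks and constants. Every process has its own clocks, initially $0$. A step is either a tick, which adds $1$ to all clocks, or a rendezvous in which each participant satisfies its guard and carries out its resets.

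Let $d$ exceed all constants in the guards. Capping clock values at $d$ neither enables nor disables any step. So the network is described by a template with states $Q\times\{0,\dots,d\}^C$, whose broadcast edges increment the capped clocks and whose rendezvous edges test and reset them. As in~\cite{ARSZ15}, the executions of the network are those of this template. A specification that mentions only ticks and edges of the timed template is carried over by relabeling its transitions. It therefore suffices to treat RB-systems.

\head{A useful lemma}
For a set $A$ of rules and $X\subseteq S$, let $\cl_A(X)$ be the least set $Y\supseteq X$ that contains the targets of every rule of $A$ whose sources all lie in $Y$. If all processes start in $X$ and perform only rules of $A$, they stay in $\cl_A(X)$. With enough processes, they can also fill this set.

\begin{lemma}\label{lem:saturate}
For every $n$ there are a number $n'$ and a sequence $u\in A^*$ with the following property. From any configuration with at least $n'$ processes in each state of $X$, the sequence $u$ can be performed, and it leaves at least $n$ processes in each state of $\cl_A(X)$.
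\end{lemma}
\begin{proof}
Suppose that each state of a set $Y$ holds at least $(k+1)j$ processes, and that some rule of $A$ has all its sources in $Y$ and a target outside $Y$. Perform this rule $j$ times. At most $kj$ processes leave any state, so each state of $Y$ and each target of the rule now holds at least $j$ processes. Starting from $Y=X$, at most $|S|$ such enlargements produce $\cl_A(X)$. Thus $n'=(k+1)^{|S|}n$ suffices.
\end{proof}

Let $A^{-1}$ be obtained from $A$ by reversing all edges. A path that uses only $A$, read backwards, is a path that uses only $A^{-1}$. Lemma~\ref{lem:saturate} holds for $A^{-1}$ with the same proof.

\section{Unwinding a Process Template}

In this section we remove the requirement that paths start in an initial configuration. To do so we record, in the state of a process, which states the other processes can occupy.

Write $\cl$ for the closure under all rules of $P$, and $\post(U)$ for the set of targets of the broadcast edges that leave $U\subseteq S$. Put
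\[
U_0=\cl(I),\qquad U^+=\cl(\post(U)).
\]
The sets $U_0,U_0^+,U_0^{++},\dots$ are the \emph{phases}. There are at most $2^{|S|}$ of them, and they are computed by iterating until one repeats.

The \emph{unwinding} $\uw$ is the following template. Its states are the pairs $(s,U)$ where $U$ is a phase and $s\in U$. Its initial states are the pairs $(s,U_0)$ with $s\in I$. For each phase $U$ it has the edges
\begin{itemize}
\item $((s,U),\brd,(t,U^+))$, for each broadcast edge $(s,\brd,t)$ of $P$ with $s\in U$;
\item $((s,U),a^U_j,(t,U))$, for each edge $(s,a_j,t)$ of $P$ that belongs to a rule with all its sources in $U$. Here $a^U$ is a new action.
\end{itemize}
Thus each rule of $\uw$ is a copy, inside one phase $U$, of a rule of $P$ whose sources lie in $U$. A superscript $\circ$ denotes erasing the phases. It turns paths of $\uw$ into paths of $P$, and paths of the system $\uwsys^n$ into paths of $\sys^n$.

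The next lemma shows that process~$1$ can follow any finite run of $\uw$ while the other processes fill the current phase.

\begin{lemma}\label{lem:load}
Let $\gamma$ be a finite run of $\uw$ ending in $(s,U)$. For every $n$, some system built from $P$ has a finite run on which process~$1$ has trace $\gamma^\circ$ and ends in $s$, and which ends with at least $n$ other processes in each state of $U$.
\end{lemma}
\begin{proof}
We use induction on $\gamma$, for all $n$ simultaneously. If $\gamma$ has length zero, start process~$1$ in $s$ and sufficiently many others in each state of $I$, and apply Lemma~\ref{lem:saturate} to the others.

If $\gamma$ ends with a rendezvous edge, this edge comes from a rule with all its sources in $U$. Apply the induction hypothesis with $n+k$, and then perform that rule with process~$1$ on the required edge.

If $\gamma$ ends with a broadcast edge from phase $W$ to $U=W^+$, let $n'$ be given by Lemma~\ref{lem:saturate} for $\post(W)$ and $n$. Apply the induction hypothesis with $|S|n'$. Then broadcast so that process~$1$ takes the required edge and each state of $\post(W)$ receives at least $n'$ other processes. Finally apply Lemma~\ref{lem:saturate} to the others.
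\end{proof}

Note that the trace in the following lemma may come from a path on which different processes are in different phases.

\begin{lemma}\label{lem:reduce}
The infinite executions of $P$ are exactly the words $\alpha^\circ$, where $\alpha$ is an infinite run of $\uw$ some suffix of which is a trace of $\uw$.
\end{lemma}
\begin{proof}
Take a run of $\sys^n$, and annotate all states with a phase that starts as $U_0$ and changes from $U$ to $U^+$ at each broadcast. By induction, all processes are always in the current phase. So we obtain a run of $\uwsys^n$, and the trace of process~$1$ on it is the required $\alpha$.

Conversely, let $\alpha=\gamma\beta$, where $\beta$ is the trace of process~$1$ on a path $\pi$ of $\uwsys^n$. A rendezvous changes no phases, and a broadcast applies the function $U\mapsto U^+$ to all of them. Hence the number of distinct phases in a configuration never increases along $\pi$. By dropping a prefix of $\pi$, and moving the corresponding part of $\beta$ into $\gamma$, we may assume that this number is constant. Then processes that start in different phases stay in different phases, and never meet in a rendezvous. We can therefore delete all processes that do not start in the phase $U$ of process~$1$, together with their rendezvous.

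Now $\pi^\circ$ starts with all its processes in $U$, and $\gamma$ ends in phase $U$. Take the run given by Lemma~\ref{lem:load} for $\gamma$ and $n$, and continue it with $\pi^\circ$. Processes that $\pi^\circ$ does not need take part in the broadcasts only, which is possible because every state has a broadcast edge. The trace of process~$1$ is $\alpha^\circ$.
\end{proof}

\section{Solving the PMCP for Liveness Specifications}

It remains to describe the suffixes of infinite traces. We do this for an arbitrary template, and apply the result to $\uw$.

An example from~\cite{ARSZ15} shows what to expect. Let $k=2$, and take the edges $(p,a_1,p)$, $(p,a_2,q)$, $(p,\brd,p)$ and $(q,\brd,p)$. Every rendezvous parks a process in $q$ until the next broadcast. So along a trace the number of rendezvous edges between broadcasts is bounded, but the bound depends on the size of the system. This is why the automaton needs a counter.

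\head{Recurrent Sets}
The \emph{count vector} of a configuration lists the number of processes in each state. The \emph{effect} $\Delta(e)\in\mathbb{Z}^S$ of an edge $e$ is the unit vector of $\dst(e)$ minus that of $\src(e)$. The effect of a rule is the sum of the effects of its edges, and the effect of a sequence of rules is the sum of their effects.

A \emph{move} is a rule or a broadcast edge. A set $E$ of moves is \emph{balanced} if there are positive integer weights $\mu(t)$, for $t\in E$, such that
\[
\sum_{t\in E}\mu(t)\,\Delta(t)=0 .
\]
For example, the moves used on a path that returns to its first configuration form a balanced set: weigh each move by the number of its uses, counting a broadcast edge once for every process that takes it. By adding weights we see that a union of balanced sets is balanced. Hence every set of moves has a largest balanced subset, which may be empty.

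For a set $E$ of moves we use the following notation throughout:
\begin{itemize}
\item $A$ is the set of its rules, and $B$ is the set of its broadcast edges;
\item the \emph{edges of $E$} are those in $B$ and those in rules of $A$, and $V$ is the set of their endpoints;
\item $L$ is the largest balanced subset of $A$.
\end{itemize}
We call $E$ \emph{recurrent} if it is balanced, and either $B=\emptyset$ or
\begin{equation}\label{eq:closure}
\cl_A(\dst(B))\;=\;V\;=\;\cl_{A^{-1}}(\src(B)).
\end{equation}
Condition~\eqref{eq:closure} says that the states of $V$ can be filled after a broadcast and drained before the next one. Both closures are always contained in $V$.

A rendezvous edge of $E$ is \emph{costly} if it belongs to no rule of $L$. An infinite path of the template \emph{fits} $E$ if it uses only edges of $E$, and there is a common bound on the number of costly edges in its broadcast-free factors. In the example above, the set of all three moves is recurrent, $L$ is empty, and both rendezvous edges are costly.

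\head{Defining the Automaton $\Aut$}
The automaton reads edges of $P$. It follows a run of $\uw$, and at some point guesses a recurrent set that the rest of the run fits.

Formally, let $\mathcal{E}$ be the family of recurrent sets of $\uw$. The states of $\Aut$ are the pairs $(q,E)$, where $q$ is a state of $\uw$ and $E\in\mathcal{E}\cup\{\bot\}$. The initial states are the pairs $(q,\bot)$ with $q$ initial. There is one counter $c$. Each edge $e$ of $\uw$, from $q$ to $q'$, gives the following transitions on the letter $e^\circ$:
\begin{itemize}
\item from $(q,\bot)$ to $(q',E)$, for every $E\in\mathcal{E}\cup\{\bot\}$, leaving $c$ unchanged;
\item from $(q,E)$ to $(q',E)$, for every $E\in\mathcal{E}$ of which $e$ is an edge. This transition increments $c$ if $e$ is costly in $E$, resets $c$ if $e$ is a broadcast edge, and otherwise leaves $c$ unchanged.
\end{itemize}
A run is accepting if $c$ is bounded and some state $(q,E)$ with $E\neq\bot$ recurs infinitely often. Thus $\Aut$ is a BW. Its correctness follows from the next three lemmas, which hold for every template.

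\begin{lemma}\label{lem:necessary}
Every infinite trace has a suffix that fits a recurrent set.
\end{lemma}
\begin{proof}
Let the trace come from a path $\pi$ with $n$ processes, and let $E$ be the set of moves that $\pi$ uses infinitely often. Drop a prefix of $\pi$ so that it uses no other moves. Some configuration occurs infinitely often, and between two sufficiently distant occurrences every move of $E$ is used. So $E$ is balanced.

Suppose that $B\neq\emptyset$, and let $s\in V$. Since $s$ is occupied infinitely often, it is occupied at some point between two consecutive broadcasts of $\pi$. Just after the first of these all processes are in $\dst(B)$, and just before the second they are all in $\src(B)$. In between they perform only rules of $A$. Hence $s$ lies in both closures in~\eqref{eq:closure}, and $E$ is recurrent.

Finally, a broadcast-free part of $\pi$ contains at most $|S|^n$ rendezvous whose rules are outside $L$. Otherwise two of them would start in the same configuration. The rules performed from the first of these until just before the second would then form a balanced subset of $A$ not contained in $L$, which is impossible. Each costly edge in the trace comes from a rule outside $L$, so the trace of process~$1$ on $\pi$ fits $E$.
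\end{proof}

For the converse we first show how to get across one broadcast.

\begin{lemma}\label{lem:tick}
Let $E$ be recurrent with $B\neq\emptyset$, and let $m\in\mathbb{N}$. There are a sequence $w\in A^*$ and a finite system path $\tau$ with exactly one broadcast, leading from a count vector $x$ to a count vector $y$, such that:
\begin{enumerate}
\item[(i)] $x$ and $y$ are positive on every state of $V$;
\item[(ii)] for every $e\in B$, some process takes $e$, and no other edge, on $\tau$;
\item[(iii)] $w$ contains every rule of $A$ at least $m$ times, and $y+\Delta(w)=x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:saturate} with $n=1$ to both closures in~\eqref{eq:closure}, reading the second resulting sequence backwards. We obtain a number $n'$ and sequences $u,v\in A^*$ with these properties.
\begin{itemize}
\item From any configuration with at least $n'$ processes in each state of $\dst(B)$, the sequence $u$ leads to a configuration in which all of $V$ is occupied.
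\item Any configuration with at least $n'$ processes in each state of $\src(B)$ is reached by $v$ from a configuration in which all of $V$ is occupied.
\end{itemize}
Take weights $\mu$ that balance $E$, and scale them so that they all exceed $n'+m+k|uv|$. Consider a broadcast in which each $e\in B$ is taken by exactly $\mu(e)$ processes, and there are no other processes. Let $\tau$ consist of this broadcast, preceded by $v$ and followed by $u$. Then (i) holds. At most $k|uv|$ processes take part in $u$ or $v$, which gives (ii).

Let $w$ list each rule $t\in A$ as many times as are needed to bring its number of occurrences in $uvw$ to $\mu(t)$. This is at least $m$ times. Together $\tau$ and $w$ use every move $t\in E$ exactly $\mu(t)$ times. Hence $(y-x)+\Delta(w)=0$, which gives (iii).
\end{proof}

The sequence $w$ need not be performable from $y$. However, $w^M$ is performable from $My$ when $M$ is large, because it then moves the count vector close to the segment from $My$ to $Mx$, on which all of $V$ is crowded. The same crowd supplies partners for process~$1$.

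\begin{lemma}\label{lem:sufficient}
Every infinite path $\beta$ of the template that fits a recurrent set $E$ is a trace.
\end{lemma}
\begin{proof}
Let $m$ bound the number of costly edges in the broadcast-free factors of $\beta$. If $B\neq\emptyset$, take $w,\tau,x,y$ from Lemma~\ref{lem:tick}. If $B=\emptyset$, then $L=A$ and no edge is costly; in this case let $w$ be empty, and let $x=y$ be the all-ones vector. Since $L$ is balanced, some sequence $z\in L^*$ contains every rule of $L$ and has effect zero. Put
\[
M=k(|w|+|z|)+k+1 .
\]

Cut $\beta$ after each broadcast edge, and call the pieces \emph{rounds}. We schedule the rounds one after another. Each round begins with count vector $My$, with process~$1$ at the source of the next edge of $\beta$, and with a fresh copy of the list $w$. The first round can begin in this way because $y$ is positive on $V$. A round has three stages.
\begin{enumerate}
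\item Process~$1$ takes the rendezvous edges of the round in order.
\begin{itemize}
\item For a costly edge, it uses any rule of $A$ that contains the edge, and we cross one occurrence of this rule off the list. There are at most $m$ such edges, so by (iii) an occurrence is always available.
\item For any other edge, it uses a rule of $L$ that contains the edge. The other processes then immediately perform $z$ with one occurrence of this rule omitted, which restores the count vector.
\end{itemize}
If the round has no broadcast edge, this stage lasts forever.

\item The other processes perform what is left of the list, and then perform $w$ another $M-1$ times. The count vector is now $My+M\Delta(w)=Mx$.

\item Let $e$ be the broadcast edge that ends the round. Split the processes into $M$ groups, each with count vector $x$. Let every group follow $\tau$, with all groups sharing the one broadcast. Process~$1$ is at $\src(e)$, so by (ii) we can give it the role of a process that takes $e$ and nothing else. The count vector is $My$ again.
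\end{enumerate}

It remains to check that the rendezvous of Stages~1 and~2 are possible. Before each of them, the count vector equals $(M-j)y+jx$, for some $0\le j<M$, plus the effect of at most $|w|+|z|$ rules. Since $x$ and $y$ are positive on $V$, each state of $V$ then holds at least $M-k(|w|+|z|)=k+1$ processes. At least $k$ of these differ from process~$1$. So any rule of $A$ can be performed, either without process~$1$, or with process~$1$ on a prescribed edge of the rule that leaves its current state. On the resulting path, the trace of process~$1$ is $\beta$.
\end{proof}

\begin{theorem}\label{thm:language}
The B-automaton $\Aut$ accepts exactly the infinite executions of $P$.
\end{theorem}
\begin{proof}
By construction, $\Aut$ accepts the words $\alpha^\circ$, where $\alpha$ is an infinite run of $\uw$ with a suffix that fits a recurrent set. By Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}, applied to $\uw$, these $\alpha$ are exactly the infinite runs of $\uw$ with a suffix that is a trace of $\uw$. Now apply Lemma~\ref{lem:reduce}.
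\end{proof}

Theorem~\ref{thm:decide} below shows that $\Aut$ can be computed from $P$. This gives the main result.

\begin{theorem}\label{thm:main}
For RB-systems and for discrete timed networks, the PMCP is decidable for specifications given by a BW, by an SW, or by the complement of a BSW.
\end{theorem}
\begin{proof}
In each case we have a BSW for the words that violate the specification: it is either given or obtained by complementation. By Theorem~\ref{thm:language}, the specification holds if and only if the intersection of this BSW with $\Aut$ is empty, and this is decidable.
\end{proof}

\subsection{Deciding Recurrence}

\begin{theorem}\label{thm:decide}
Given a template, one can compute its recurrent sets and the costly edges of each.
\end{theorem}
\begin{proof}
A move $t_0$ lies in the largest balanced subset of a set $F$ of moves if and only if the system
\[
\sum_{t\in F}\mu(t)\,\Delta(t)=0,\qquad \mu\ge0,\qquad \mu(t_0)\ge1
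\]
has an integer solution. By clearing denominators, this holds if and only if it has a rational solution, which is decidable in polynomial time~\cite{Sch86}. So for each of the finitely many sets $E$ of moves we can test whether $E$ is balanced, and we can compute $L$. The closures in~\eqref{eq:closure} are computed by iteration.
\end{proof}

\head{Two recurrent sets suffice}
The proof of Theorem~\ref{thm:main} is complete. We add that the enumeration of all sets $E$ can be avoided, so that the automaton has three copies of the unwinding, as in~\cite{ARSZ15}.

Closures are monotone, so the balanced sets that satisfy~\eqref{eq:closure} are closed under union. Let $G$ be the largest of them, and let $H$ be the largest balanced set of rules. Both are recurrent, and every recurrent set is contained in one of them. Enlarging $E$ can only enlarge $L$, so a path that fits $E$ also fits every superset of $E$. Hence $\mathcal{E}$ can be replaced by $\{G,H\}$.

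To compute $G$, we prune as in~\cite{FH15,ARSZ25}. Start with all moves, and alternate two operations until nothing changes: pass to the largest balanced subset, and delete the moves that have an endpoint outside either closure in~\eqref{eq:closure}. By monotonicity no move of $G$ is ever deleted. The final set is balanced and satisfies~\eqref{eq:closure}, so it equals $G$. The time taken is polynomial in the size of $\uw$ and the number of its rules. For an RB-template $P$, this gives an automaton with at most $3|S|2^{|S|}$ states, in time exponential in the size of $P$.

\end{document}
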